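# A short construction of symmetric multi-solitons for the damped Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Côte and Du on multi-solitons whose centres form an expanding rigid configuration. It covers the same dimensions, exponents and configurations, with the same error terms. The proof measures the remainder in units of the interaction strength, which separates the PDE argument from the geometry and from the decay rate. We quote only the local Cauchy theory and classical properties of the ground state.

## 1. Introduction

Consider
$$\partial_t^2u+2\alpha\partial_tu-\Delta u+u-f(u)=0,\qquad f(u)=|u|^{p-1}u,\quad x\in\mathbb R^d, \tag{1}$$
where $\alpha>0$, $1\le d\le5$, $p>2$, and $p<\frac{d+2}{d-2}$ if $d\ge3$. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=f(Q)$. Put
$$k(s)=s^{-\frac{d-1}2}e^{-s},\qquad \ell(t)=\ln t-\tfrac{d-1}2\ln\ln t .$$

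Let $\Omega=\{\omega_1,\dots,\omega_K\}\subset\mathbb R^d$ with $K\ge2$. Let a subgroup $G\subset O(d)$ permute these points, and write $g\omega_j=\omega_{g(j)}$. Following [CD], the pair $(\Omega,G)$ is *rigid* if $G$ is transitive on $\Omega\setminus\{0\}$ and every $G$-invariant set of $K$ points has the form $\lambda R\Omega+y$, with $\lambda>0$, $R\in O(d)$ and $y\in\mathbb R^d$.

Signs $\sigma_j=\pm1$ are *equivariant* if $\sigma_{g(j)}=\tau(g)\sigma_j$ for a homomorphism $\tau:G\to\{\pm1\}$. The space $\mathcal H_\tau$ consists of the $w\in H^1\times L^2$ with $w(gx)=\tau(g)w(x)$ for all $g\in G$.

**Theorem 1** (Côte–Du [CD, Theorem 1.3]). *Let $(\Omega,G)$ be rigid, with equivariant signs and $\sum_j\omega_j=0$. Suppose that, for some $\gamma>0$ and all $j$,*
$$\sum_{i:\ \omega_i\text{ is a nearest neighbour of }\omega_j}\sigma_i\sigma_j(\omega_i-\omega_j)=\gamma\omega_j. \tag{2}$$
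*Then there are a solution $(u,\partial_tu)\in C([0,\infty),\mathcal H_\tau)$ of (1) and a function $\rho$ such that, as $t\to\infty$,*
$$\Big\|u(t)-\sum_j\sigma_jQ(\cdot-\rho(t)\omega_j)\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}=O(t^{-1}),$$
$$m\rho(t)=\ell(t)+\ln(\beta\gamma)+O\Big(\frac{\ln\ln t}{\ln t}\Big).$$
*Here $m=\min_{i\ne j}|\omega_i-\omega_j|$, and $\beta>0$ is defined in (3).*

In [CD], condition (2) is printed with the opposite sign, which is a misprint. As printed, it admits two solitons of the same sign, and these are excluded by [CD, Theorem 1.12]. The alternating polygons and centred polytopes of [CD] satisfy (2), with the values of $\gamma$ listed there.

### Previous results

Feireisl [F] constructed multi-solitons on regular polygons with alternating signs. Côte, Martel, Yuan and Zhao [CMYZ] constructed and classified the 2-solitons, with sharp asymptotics. Côte, Martel and Yuan [CMY] settled the case $d=1$. Ishizuka and Nakanishi [IN] described the flow near 2-solitons and treated some symmetric $K$-solitons.

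Ishizuka [I1–I4] has since classified the 3- and 4-solitons and excluded certain planar sign patterns. These four papers study solutions that are already assumed to be multi-solitons. To my knowledge, the only previous proof of Theorem 1 is that of [CD].

### What is new

Let $q$ be the strength of the interaction between the solitons. Theorem 4 below says that *any* well-separated configuration, with *any* signs, gives a solution whose remainder is $O(q)$ for as long as the solitons stay separated. Theorem 1 then becomes a question about an ODE.

The point is that the unstable coordinates, divided by $q$, satisfy $\dot b=\nu b+O(1)$ on a fixed open set. So the initial datum can be selected first, before any energy estimate and with no knowledge of how the centres move. One differential inequality then bounds the remainder.

| | Proof in [CD] | This proof |
|---|---|---|
| Parameters | Centres, velocities and corrected centres, from an equivariant implicit function lemma | Centres only, defined by an ODE |
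| Initial data | A separate preparation lemma | An explicit formula |
| Exponential modes tracked | Stable and unstable | Unstable only |
| Functionals | $\mathcal E,\mathcal F,\mathcal G,\mathcal M$ and two corrected distances | One |
| Closing the estimates | A bootstrap on three time-dependent bounds, coupled to the geometry | Two autonomous inequalities, used one after the other |
| Estimates quoted from [CMYZ] | Energy lemma and interaction asymptotics | None |

Section 5, which is not needed for Theorem 1, gives two further applications. It sharpens the collinear construction of [CD], and it constructs non-square rhombi, whose existence is left open in [I3]. We do not reprove the non-existence theorem of [CD].

Several ideas are borrowed. Modulation, a damped energy and Brouwer's theorem are the tools of [CMYZ], and this use of Brouwer's theorem goes back to [CMM]. The orthogonality condition (9) is that of [IN, I1]. An $O(q)$ bound on the remainder is proved a posteriori, for certain given multi-solitons, in [I4, §2.3].

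### Standard facts used

**(F1)** [BRS, Theorem 2.3] Let $I(u)=\frac12\|u\|_{H^1}^2-\frac1{p+1}\int|u|^{p+1}$ and $v=\partial_tu$, so that (1) reads $\dot v+2\alpha v=-I'(u)$ in $H^{-1}$. The Cauchy problem is locally well posed in $H^1\times L^2$, with continuous dependence on the data. A solution continues as long as it stays bounded. The energy $E=I(u)+\frac12\|v\|_{L^2}^2$ satisfies $\dot E=-2\alpha\|v\|_{L^2}^2$.

**(F2)** We have $Q\in H^3$, and there is $\kappa>0$ such that, as $|x|\to\infty$,
$$Q(x)=\kappa k(|x|)\big(1+O(|x|^{-1})\big),\qquad \nabla Q(x)=-\kappa k(|x|)\big(\tfrac x{|x|}+O(|x|^{-1})\big).$$

**(F3)** The operator $\mathcal L=-\Delta+1-f'(Q)$ annihilates $\nabla Q$ and has one negative eigenvalue $-\nu_0^2$. Its normalised eigenfunction $Y\in H^2$ is radial, and $|Y|\lesssim Q$. If $\varepsilon$ is $L^2$-orthogonal to $Y$ and $\nabla Q$, then $\langle\mathcal L\varepsilon,\varepsilon\rangle\ge c\|\varepsilon\|_{H^1}^2$, with $c>0$.

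Facts (F2) and (F3) are classical [BL, K, CGNT]; see [IN, §2] for a summary. We set
$$c_1=\|\partial_1Q\|_{L^2}^2,\qquad \beta=\frac{\kappa}{2\alpha c_1}\int Q^pe^{-x_1}dx,\qquad \zeta=\alpha+\sqrt{\alpha^2+\nu_0^2},\qquad \nu=\zeta-2\alpha. \tag{3}$$
Thus $\zeta>\nu_0$, $\nu>0$ and $\nu\zeta=\nu_0^2$.

## 2. Two static lemmas

In Sections 2 and 3 the signs are arbitrary, and constants depend only on $d,p,\alpha,K$. For $z\in(\mathbb R^d)^K$ put
$$Q_j=\sigma_jQ(\cdot-z_j),\qquad Y_j=\sigma_jY(\cdot-z_j),\qquad S=S_z=\sum_jQ_j,\qquad L=-\Delta+1-f'(S),$$
$$U(z)=I(S_z),\qquad r=\min_{i\ne j}|z_i-z_j|,\qquad q=\sum_{i\ne j}k(|z_i-z_j|).$$
We always take $q$ small. Then $q\asymp k(r)$ and $|\nabla_zq|\lesssim q$. The vector $\partial_zS=(-\nabla Q_j)_j$ consists of $dK$ functions, and $M=M(z)$ denotes their Gram matrix in $L^2$.

**Lemma 2.**

(a) $M=c_1\mathrm{Id}+O(q^{1/2})$ *and* $\langle Y_i,Y_j\rangle=\delta_{ij}+O(q^{1/2})$.

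(b) *The functions $I'(S)$, $L\nabla Q_j$ and $(L+\nu_0^2)Y_j$ are $O(q)$ in $L^2$.*

(c) $\displaystyle-\nabla_{z_j}U=2\alpha c_1\beta\sum_{i\ne j}\sigma_i\sigma_j\,k(|z_i-z_j|)\frac{z_i-z_j}{|z_i-z_j|}+O(q/r)$.

*Proof.* By (F2), $|\nabla Q|\lesssim Q$, and $1/Q$ is comparable to the submultiplicative weight $(1+|x|)^{(d-1)/2}e^{|x|}$. Hence $Q(x)Q(y)\lesssim Q(x-y)$, and so
$$|Q_iQ_j|\lesssim q\quad\text{pointwise, for }i\ne j. \tag{4}$$
It follows that $\int|Q_iQ_j|\lesssim q^{1/2}\int|Q_iQ_j|^{1/2}\lesssim q^{1/2}$, which gives (a).

Since $p>2$, the function $P=\sum_i|Q_i|^{p-2}$ is bounded in $L^1\cap L^2$. By (4), $|f'(S)-f'(Q_j)|\,|Q_j|\lesssim qP$. With (F3), this proves the last two claims of (b).

Let $D=-I'(S)=f(S)-\sum_if(Q_i)$. For each $j$, Taylor's formula gives
$$D=f'(Q_j)\sum_{i\ne j}Q_i+D_j,\qquad |D_j|\lesssim P\sum_{i\ne j}Q_i^2 .$$
The first term is $O(qP)$ by (4). Also by (4), at each point all the $|Q_i|$ except the largest are $O(q^{1/2})$. Taking $j$ to be the index of the largest gives $|D|\lesssim qP$. This completes (b), and shows that $|D_j|\lesssim qP$ for every $j$.

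Next, $|D_jQ_j|\lesssim q^{3/2}P$. Indeed, where $|Q_j|$ is the largest we have $Q_i^2|Q_j|\lesssim q^{3/2}$ for $i\neq j$, and elsewhere $|Q_j|\lesssim q^{1/2}$. Integrating by parts, we obtain
$$\nabla_{z_j}U=\langle D,\nabla Q_j\rangle=-\sum_{i\ne j}\sigma_i\sigma_j\int Q^p(y)\,\nabla Q(y+z_j-z_i)\,dy+O(q^{3/2}).$$
Write $z_j-z_i=se$ with $s>0$ and $|e|=1$. For $|y|\le\sqrt s$ we have $|y+se|=s+y\cdot e+O(|y|^2/s)$, so (F2) gives
$$\nabla Q(y+se)=-\kappa k(s)e^{-y\cdot e}\Big(e+O\Big(\frac{1+|y|^2}s\Big)\Big).$$
For $|y|>\sqrt s$, both $Q^p(y)|\nabla Q(y+se)|$ and $k(s)Q^p(y)e^{-y\cdot e}$ are $O(k(s)Q^{p-1}(y))$, so this region contributes $O(k(s)/s)$. The integral therefore equals $-2\alpha c_1\beta\,k(s)e+O(k(s)/s)$, which proves (c). ∎

For $(\varepsilon,v)\in H^1\times L^2$ define
$$N^2=\|\varepsilon\|_{H^1}^2+\|v\|_{L^2}^2,\qquad B=\langle L\varepsilon,\varepsilon\rangle+\|v\|_{L^2}^2,\qquad a_j=\langle v+\zeta\varepsilon,Y_j\rangle .$$

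**Lemma 3.** *If $\langle v+2\alpha\varepsilon,\partial_zS\rangle=0$, then $B\ge cN^2-C|a|^2$.*

*Proof.* First consider one soliton, and the quadratic form
$$\langle\mathcal L\varepsilon,\varepsilon\rangle+\|v\|_{L^2}^2+C\langle v+\zeta\varepsilon,Y\rangle^2+C|\langle v+2\alpha\varepsilon,\nabla Q\rangle|^2 .$$
It splits along $Y$, the $\partial_lQ$, and their orthogonal complement. On the complement it is coercive by (F3). The other pieces are the binary forms
$$y^2-\nu_0^2x^2+C(y+\zeta x)^2\qquad\text{and}\qquad y^2+Cc_1(y+2\alpha x)^2 .$$
Since $\zeta>\nu_0$, they are positive definite for large $C$. Hence, for some $c\in(0,1)$,
$$\int f'(Q)\varepsilon^2\le(1-c)N^2+C\langle v+\zeta\varepsilon,Y\rangle^2+C|\langle v+2\alpha\varepsilon,\nabla Q\rangle|^2 .$$

Now let $\chi_j=\chi((\cdot-z_j)/r)$, where $0\le\chi\le1$ is smooth, equals $1$ near $0$, and is supported in $|x|<\frac12$. Apply the last inequality, centred at $z_j$, to $(\chi_j\varepsilon,\chi_jv)$, and sum over $j$. The $\chi_j$ have disjoint supports. As $r\to\infty$, the functions $\nabla\chi_j$ and $f'(S)-\sum_j\chi_j^2f'(Q_j)$ tend to $0$ uniformly, while $(1-\chi_j)Y_j$ and $(1-\chi_j)\nabla Q_j$ tend to $0$ in $L^2$. Thus
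$$N^2-B=\int f'(S)\varepsilon^2\le(1-c+o(1))N^2+C|a|^2.\qquad∎$$

## 3. Reduction to an ODE

Let $\omega\in(\mathbb R^d)^K$ be any configuration of distinct points. Let $\Gamma$ be the group of *all* $g\in O(d)$ that permute the $\omega_j$ and satisfy $\sigma_{g(j)}=\tau(g)\sigma_j$ for some sign $\tau(g)$. This group may be trivial. Call a function $w$ *symmetric* if $w(gx)=\tau(g)w(x)$ for all $g\in\Gamma$. Define the vector spaces
$$V=\{z\in(\mathbb R^d)^K: z_{g(j)}=gz_j\ \ \forall g,j\},\qquad X=\{b\in\mathbb R^K:b_{g(j)}=b_j\ \ \forall g,j\}.$$

**Theorem 4.** *There is $\delta=\delta(d,p,\alpha,K)>0$ with the following property. If $q(\omega)<\delta$, there are $T\in(0,\infty]$, a symmetric solution $u$ of (1) on $[0,T)$, and a $C^1$ curve $z:[0,T)\to V$ with $z(0)=\omega$, along which $q<\delta$ and*
$$\|u-S_z\|_{H^1}+\|\partial_tu\|_{L^2}\lesssim q, \tag{5}$$
$$2\alpha M\dot z=-\nabla U+O(q^2). \tag{6}$$
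*If $T<\infty$, then $q\to\delta$ as $t\to T$.*

By Lemma 2, equation (6) implies
$$\dot z_j=\beta\sum_{i\ne j}\sigma_i\sigma_j\,k(|z_i-z_j|)\frac{z_i-z_j}{|z_i-z_j|}+O(q/r). \tag{7}$$

*Proof.* Write $v=\partial_tu$ and $\varepsilon=u-S_z$. We work in the open set
$$\mathcal O=\{(u,v,z):N^2<q<\delta\}.$$
No constant below depends on the small number $\delta$. Taylor's formula and the embedding $H^1\subset L^3\cap L^{p+1}$ give
$$\begin{aligned}I'(u)&=I'(S)+L\varepsilon+O_{H^{-1}}(N^2),\\ I(u)&=U+\langle I'(S),\varepsilon\rangle+\tfrac12\langle L\varepsilon,\varepsilon\rangle+O(N^3).\end{aligned} \tag{8}$$

**Step 1: the centres.** For small $(\phi_j)\in X$, let $\phi=\sum_j\phi_j\sigma_jY(\cdot-\omega_j)$. Solve (1) with the symmetric data
$$u(0)=S_\omega+\phi,\qquad v(0)=-2\alpha\phi .$$
Then define $z$ by $z(0)=\omega$ and
$$\big(2\alpha M-\langle v+2\alpha\varepsilon,\partial_z^2S\rangle\big)\dot z=-\langle I'(u),\partial_zS\rangle .$$
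In $\mathcal O$ the matrix on the left is $2\alpha c_1\mathrm{Id}+O(q^{1/2})$, so it is invertible. The resulting vector field is continuous in $(u,v,z)$, and it is $C^1$ in $z$ because $Q\in H^3$.

Let $[0,T)$ be the maximal interval on which $(u,v,z)$ exists and lies in $\mathcal O$. Both equations commute with $\Gamma$. By uniqueness, $u$ stays symmetric and $z$ stays in $V$, and therefore $a$ stays in $X$.

Since $\partial_t(v+2\alpha\varepsilon)=-I'(u)-2\alpha\,\dot z\cdot\partial_zS$, the ODE says exactly that $\langle v+2\alpha\varepsilon,\partial_zS\rangle$ is constant. At $t=0$ we have $v+2\alpha\varepsilon=0$, so
$$\langle v+2\alpha\varepsilon,\partial_zS\rangle=0\quad\text{on }[0,T). \tag{9}$$
By (8) and Lemma 2(b), the ODE also gives
$$|\dot z|\lesssim q,\qquad|\dot q|\lesssim q^2,\qquad 2\alpha M\dot z=-\nabla U+O(qN+N^2). \tag{10}$$

**Step 2: the choice of the datum.** By (8), (10) and Lemma 2(b),
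$$\dot\varepsilon=v+O_{L^2}(q),\qquad \dot v=-2\alpha v-L\varepsilon+O_{H^{-1}}(q),$$
and hence
$$\dot a_j=\nu\langle v,Y_j\rangle+\nu_0^2\langle\varepsilon,Y_j\rangle+O(q)=\nu a_j+O(q).$$
Put $b=a/q$. Since $|\dot q|\lesssim q^2$ and $|a|\lesssim1$, we get
$$\dot b=\nu b+O(1).$$
Fix a constant $A$ such that $b\cdot\dot b>0$ whenever $|b|\ge A$.

We have $a_j(0)=\nu\langle\phi,Y_j\rangle$. By Lemma 2(a), each $b_0$ in the ball $\mathcal B=\{b_0\in X:|b_0|\le A\}$ equals $b(0)$ for exactly one $\phi$, which depends linearly on $b_0$. These data satisfy $N(0)\lesssim q(0)$, so they lie in $\mathcal O$ if $\delta$ is small.

Suppose that for every $b_0\in\mathcal B$, the quantity $|b|$ reaches $A$ at some time $t_*<T$. Then $|b|<A$ before $t_*$ and $|b|>A$ after it. By continuous dependence on the data, $t_*$ is therefore continuous in $b_0$. It vanishes on $\partial\mathcal B$. So $b_0\mapsto b(t_*)$ retracts $\mathcal B$ onto $\partial\mathcal B$, contrary to Brouwer's theorem.

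We may thus fix a datum for which
$$|a|\le Aq\quad\text{on }[0,T). \tag{11}$$

**Step 3: the remainder.** By (9), $\langle v+2\alpha\varepsilon,\dot\varepsilon\rangle=\langle v+2\alpha\varepsilon,v\rangle$. Hence
$$\frac d{dt}\langle v+\alpha\varepsilon,\varepsilon\rangle=\langle\dot v,\varepsilon\rangle+\langle v+2\alpha\varepsilon,v\rangle=\|v\|_{L^2}^2-\langle I'(u),\varepsilon\rangle .$$
For $0<\mu\le\alpha$, the functional
$$H=E-U(z)+\mu\langle v+\alpha\varepsilon,\varepsilon\rangle$$
therefore satisfies the exact identity
$$\dot H=-(2\alpha-\mu)\|v\|_{L^2}^2-\mu\langle I'(u),\varepsilon\rangle-\nabla U\cdot\dot z .$$
Using (8), (10), Lemma 2 and $N^3\le qN$, we find
$$H=\tfrac12B+O(\mu N^2+qN),\qquad \dot H\le-\mu B+C(qN+q^2).$$
Lemma 3 and (11) give $B\ge cN^2-Cq^2$. Fix $\mu$ small. Young's inequality then gives, with new constants,
$$cN^2-Cq^2\le H\le C(N^2+q^2),\qquad \dot H\le-cN^2+Cq^2 .$$
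Since $|\dot q|\lesssim q^2$ and $|H|\lesssim q$, the ratio $h=H/q^2$ satisfies
$$\dot h\le-ch+C,\qquad h(0)\le C .$$
So $h$ is bounded above, and $N\lesssim q$. This proves (5), and (6) follows from (10).

Finally, suppose $T<\infty$. The solution $(u,v)$ is bounded, so it continues past $T$. By (10), $z$ has a limit at $T$. At that time $N^2\le Cq^2<q$ if $\delta$ is small, so maximality of $T$ forces $q=\delta$. ∎

## 4. Proof of Theorem 1

Constants may now depend on $\Omega$. Since $G\subset\Gamma$, symmetric solutions take values in $\mathcal H_\tau$.

**Step 1: what rigidity gives.** We claim that every $z\in V$ has the form
$$z_j=\rho R\omega_j,\qquad \rho=|z|/|\omega|,\qquad R\in O(d)\text{ commuting with }\Gamma. \tag{12}$$

Let $W=\operatorname{span}\Omega$. The map $\mathrm{id}_W\oplus(-\mathrm{id}_{W^\perp})$ belongs to $\Gamma$, so every $z_j$ lies in $W$. The vector $x=\sum_jz_j$ is fixed by $G$, so $x\cdot\omega_j$ has the same value for all nonzero $\omega_j$. These values sum to zero. Hence $x\perp W$, and $x=0$.

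For $z\in V$ near $\omega$, rigidity now gives $\{z_1,\dots,z_K\}=\rho R\Omega$ for some $R\in O(d)$. So the continuous matrix $(z_i\cdot z_j/\rho^2)$ takes finitely many values near $\omega$, and is constant there. That is,
$$z_i\cdot z_j=\frac{|z|^2}{|\omega|^2}\,\omega_i\cdot\omega_j . \tag{13}$$
This polynomial identity extends to all of $V$. For $z\neq0$ it shows that $\omega_j\mapsto z_j/\rho$ defines a linear isometry of $W$, which commutes with $\Gamma$ because $z\in V$. Extending it by the identity on $W^\perp$ proves (12).

**Step 2: the size of the configuration.** Apply Theorem 4 to $\lambda\omega$ with $\lambda$ large. This configuration has the same $\Gamma$ and $V$ as $\omega$. Write $z(t)$ as in (12), so that $r=m\rho$.

Choose $j$ such that $\omega_j\ne0$ belongs to a closest pair. In (7), the points that are not its nearest neighbours contribute $O(q/r)$. So (2) gives
$$\dot z_j=\beta\gamma\,k(r)\,R\omega_j/m+O(k(r)/r).$$
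As $|z_j|=r|\omega_j|/m$, this yields $\dot r=k(r)\big(\beta\gamma+O(1/r)\big)$. Since $k'/k=-1+O(1/r)$,
$$\frac d{dt}\frac1{k(r)}=\beta\gamma+O(1/r). \tag{14}$$
Fix $\lambda$ so large that the right side exceeds $\beta\gamma/2$ for $r\ge r(0)$. Then $r$ increases and $q$ decreases, so $T=\infty$. Moreover $q\lesssim1/t$, and hence $r\gtrsim\ln t$.

Integrating (14) now gives $1/k(r)=\beta\gamma t\,(1+O(1/\ln t))$, that is,
$$r+\tfrac{d-1}2\ln r=\ln t+\ln(\beta\gamma)+O(1/\ln t).$$
Thus $r=\ln t+O(\ln\ln t)$. Substituting this into $\ln r$ gives the stated expansion of $r=m\rho$.

**Step 3: the orientation.** Let $n=z/\rho$. Then $\xi=\rho\dot n\in V$ is the component of $\dot z$ orthogonal to $z$. We show that $|\xi|\lesssim q^2$.

By (12), $U$ is a radial function on $V$, so $\xi\cdot\nabla U=0$.

We also have $\xi\cdot Mz=0$. To see this, polarise (13): the matrix $(\xi_i\cdot z_j)$ is antisymmetric. The $(i,j)$ block of $M$ is $-\sigma_i\sigma_j$ times the Hessian of the radial function $Q*Q$ at $z_i-z_j$. So it equals $\theta_{ij}\mathrm{Id}+\theta'_{ij}(z_i-z_j)\otimes(z_i-z_j)$, with scalars symmetric in $i,j$. Therefore
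$$\xi\cdot Mz=\sum_{i,j}\big[\theta_{ij}+\theta'_{ij}(|z_j|^2-z_i\cdot z_j)\big]\,\xi_i\cdot z_j .$$
Terms with $\omega_i=0$ or $\omega_j=0$ vanish. In the others $|z_i|=|z_j|$ by transitivity, so the bracket is symmetric and the sum is zero.

Taking the scalar product of (6) with $\xi$ now gives $\xi\cdot M\xi\lesssim q^2|\xi|$. Hence $|\xi|\lesssim q^2\lesssim t^{-2}$, and $n$ has a limit $n_\infty\in V$. Since $\rho$ increases,
$$|z(t)-\rho(t)n_\infty|\le\rho(t)\int_t^\infty\frac{|\xi(s)|}{\rho(s)}\,ds\lesssim\frac1t .$$
By (12), $n_\infty=(R_\infty\omega_j)_j$ for some $R_\infty\in O(d)$ commuting with $\Gamma$. So $u(t,R_\infty x)$ is again a symmetric solution. By (5), and because $z\mapsto S_z$ is Lipschitz into $H^1$, it has all the properties in Theorem 1. ∎

## 5. Two non-rigid configurations

The first corollary contains [CD, Theorem 1.10], with the sharper remainder anticipated in [CD, Remark 5.3]. These asymptotics were known for $d=1$ [CMY] and for $K\le4$ [CMYZ, I1, I3].

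**Corollary 5.** *Let $K\ge2$, $|e|=1$ and $w_j=j(K-j)/2$, and let the signs alternate. There is a global solution with $\|u-S_z\|_{H^1}+\|\partial_tu\|_{L^2}=O(1/t)$, where $z_j=y_je$, the sum $\sum_jy_j$ converges, and*
$$y_{j+1}-y_j=\ell(t)+\ln(\beta/w_j)+O\Big(\frac{\ln\ln t}{\ln t}\Big),\qquad1\le j<K.$$

*Proof.* Apply Theorem 4 to $\omega_j=\lambda je$ with $\lambda$ large. By symmetry, $z_j=y_je$. Put $x_j=\beta k(y_{j+1}-y_j)$ for $1\le j<K$, and $x_0=x_K=0$. By (7), $\dot y_j=x_{j-1}-x_j+O(q/r)$, so
$$(\ln x_j)'=x_{j-1}-2x_j+x_{j+1}+O(q/r).$$
Let $\overline x$ and $\underline x$ be the maximum and minimum of $x_j/w_j$ over $1\le j<K$. They are locally Lipschitz, and $\overline x\asymp q$. We have $w_{j-1}-2w_j+w_{j+1}=-1$. Evaluating at an extremal index therefore gives, almost everywhere,
$$(1/\overline x)'\ge1-C/r,\qquad(1/\underline x)'\le1+C(q/r)(1/\underline x).$$
For large $\lambda$, the first inequality gives $T=\infty$, $q\lesssim1/t$ and $r\gtrsim\ln t$, and then $1/\overline x\ge t-O(t/\ln t)$. Thus $q/r\lesssim1/(t\ln t)$. The second inequality, with integrating factor $(\ln t)^{-C}$, now gives $1/\underline x\le t+O(t/\ln t)$.

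Hence $w_j/x_j=t(1+O(1/\ln t))$, and we take logarithms as in Section 4. Finally, $\sum_j\nabla_{z_j}U=0$ by translation invariance. So (6) and Lemma 2(a) give $\sum_j\dot y_j=O(t^{-3/2})$. ∎

The second corollary answers the question in [I3, §1.2] of whether non-square rhombi occur. It does not address the endpoint regimes also asked about there.

**Corollary 6.** *Let $d\ge2$. For a dense set of angles $\varphi_\infty\in(\frac\pi6,\frac\pi3)$, there is a global solution with $\|u-S_z\|_{H^1}+\|\partial_tu\|_{L^2}=O(1/t)$, with positive solitons at $\pm r\cos\varphi\,e_1$ and negative solitons at $\pm r\sin\varphi\,e_2$, where $r(t)\to\infty$ and $\varphi(t)\to\varphi_\infty$.*

*Proof.* Apply Theorem 4 to such a rhombus, with any $\varphi(0)\in(\frac\pi6,\frac\pi3)$ and with $r(0)$ large. The coordinate reflections belong to $\Gamma$, so $z(t)$ keeps this form.

Fix a compact neighbourhood $J\subset(\frac\pi6,\frac\pi3)$ of $\varphi(0)$. While $\varphi\in J$, both diagonals exceed the side $r$ by a fixed factor. Then (7) gives
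$$\dot r=k(r)\big(2\beta+O(1/r)\big),\qquad r\dot\varphi=O(k(r)/r).$$
So $|\dot\varphi|\lesssim\dot r/r^2$, and the total variation of $\varphi$ is $O(1/r(0))$. For large $r(0)$, the angle therefore stays in $J$, and $T=\infty$ and $q\lesssim1/t$ follow as in Section 4. The angle converges to a limit within $O(1/r(0))$ of $\varphi(0)$. ∎
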